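\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{The Hermite--Hadamard constant in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26B25, 31B05, 35J25, 60J65.}

\begin{abstract} Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain and let $f \geq 0$ be subharmonic. We prove that the best constant in
$$ \int_{\Omega} f \,dx \leq c_n |\Omega|^{1/n} \int_{\partial \Omega} f \,d\sigma$$
converges to $1/(\pi \sqrt{e})$ as $n \rightarrow \infty$, and we determine it up to a factor $1 + O(n^{-2}\log^2 n)$. The same number is the largest possible gradient of the torsion function of a convex domain of unit volume. Extremal domains are asymptotically similar to the body $\{ |x|^n < x_1\}$. The limit does not change if convexity is relaxed to mean convexity.
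\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega \subset \mathbb{R}^n$, $n \geq 2$, be a bounded convex domain and let $u$ be its torsion function,
\begin{align*}
-\Delta u &= 1 \quad \mbox{in}~ \Omega\\
u &= 0 \quad \mbox{on}~\partial \Omega.
\end{align*}
The size of $|\nabla u|$, the shear stress in a twisted beam when $n=2$, has been studied since Saint-Venant. We are interested in
$$ c_n = \sup_{\Omega~\text{convex}} \frac{\|\nabla u\|_{L^{\infty}(\Omega)}}{|\Omega|^{1/n}}.$$
This is also the best constant in the Hermite--Hadamard inequality
\begin{equation} \label{hh}
\int_{\Omega} f \,dx \leq c_n |\Omega|^{1/n} \int_{\partial \Omega} f \,d\sigma
\end{equation}
for nonnegative subharmonic $f \in C(\overline{\Omega})$, a form of the inequality that originates with Steinerberger \cite{stein}. Lu \& Steinerberger \cite{lu} discovered that $c_n$ is bounded in $n$. The best upper bound for general $n$ known to us is due to Beck, Brandolini, Burdzy, Henrot, Langford, Larson, Smits \& Steinerberger \cite{beck}: if $\omega_n$ denotes the volume of the unit ball, then
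\begin{equation} \label{old}
c_n \leq \frac{1}{\omega_n^{1/n} \sqrt{n}} \longrightarrow \frac{1}{\sqrt{2\pi e}} = 0.2419\dots
\end{equation}
This has the right order of magnitude, but leaves open both the asymptotic value of $c_n$ and the shape of the extremal domains. The ball is a poor candidate, since its quotient decays like $n^{-1/2}$. The planar problem was studied by Hoskins \& Steinerberger \cite{hoskins}. A companion problem, with $|\Omega|/|\partial \Omega|$ in place of $|\Omega|^{1/n}$, was solved by Larson \cite{larson}.

\section{Results}
\subsection{Main Result.} Both questions are answered by the convex body
$$ D = \left\{ x \in \mathbb{R}^n: |x|^n < x_1 \right\}.$$
For $n=3$ it is the classical `solid of greatest attraction' \cite{playfair}. Its volume $V_n$, and the value $L_n$ of $|\nabla u(0)|/|D|^{1/n}$ for its torsion function, turn out to be
$$ V_n = \frac{\pi^{(n-1)/2}}{n} \cdot \frac{\Gamma\left(\frac{2n-1}{2n-2}\right)}{\Gamma\left(\frac{n^2}{2n-2}\right)} \qquad \mbox{and} \qquad L_n = \frac{2(n-1)}{n \omega_n} V_n^{1-1/n}.$$

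\begin{thm}[The Constant] For all $n \geq 2$,
$$ L_n \leq c_n \leq L_n \cdot \min\left\{ \frac{n}{n-1},~ 1 + 50 \frac{\log^2 n}{n^2} \right\}.$$
In particular, with $\gamma$ denoting Euler's constant,
$$ c_n = \frac{1}{\pi \sqrt{e}} \left( 1 + \frac{\log(4\pi^2 n) - \gamma - 3/2}{2n} + O\left(\frac{\log^2 n}{n^2}\right) \right).$$
\end{thm}

\textit{Remarks.}
\begin{enumerate}
\item The limit is $1/(\pi\sqrt{e}) = 0.1930\dots$, so \eqref{old} is asymptotically too large by a factor of $\sqrt{\pi/2}$.
\item The estimate is informative in moderate dimensions. For example, it gives $0.233 \leq c_{10} \leq 0.260$, while \eqref{old} gives $c_{10} \leq 0.288$.
\item The theorem settles the asymptotic problem. It does not give the exact value of $c_n$ for any fixed $n$.
\end{enumerate}

\subsection{The extremal shape.} The error in Theorem 1 is much smaller than $1/n$, and this is enough to identify the domain. Throughout the paper, `smooth' means that the boundary is of class $C^{2,1}$.

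\begin{thm}[The Shape] Let $n \geq 3$, let $\Omega \subset \mathbb{R}^n$ be bounded, convex and smooth, and let $p \in \partial \Omega$. Let $D^*$ be the similar copy of $D$ that has volume $|\Omega|$, with $0$ moved to $p$ and $e_1$ pointing along the inner normal. If $\eta = |D^* \setminus \Omega|/|\Omega|$, then
$$ \frac{|\nabla u(p)|}{|\Omega|^{1/n}} \leq L_n \left( 1 + 50 \frac{\log^2 n}{n^2} - \frac{\eta^3}{14 n} \right).$$
\end{thm}

Thus any sequence of smooth convex domains that attains $c_n$ up to a factor $1 - o(1/n)$ agrees with copies of $D$ outside a vanishing fraction of the volume.

\subsection{Other domains.} The two theorems above use a supporting hyperplane. The leading term only needs a curvature condition.

\begin{thm}[Mean Convex Domains] Let $\Omega \subset \mathbb{R}^n$ be a bounded smooth domain whose boundary has nonnegative mean curvature. Then
$$ \|\nabla u\|_{L^{\infty}(\Omega)} \leq \sqrt{\frac{2}{\pi}} \cdot \frac{1 + n^{-1/3}}{\omega_n^{1/n} \sqrt{n}} \cdot |\Omega|^{1/n}.$$
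Hence the best constant in \eqref{hh} for these domains also converges to $1/(\pi \sqrt{e})$.
\end{thm}

\section{Proof}
The argument is organized as follows.
\begin{enumerate}
\item \S 3.1 reduces to smooth domains and bounds the gradient at a boundary point in terms of a convex function of the Poisson kernel of the half-space.
\item \S 3.2 applies this with linear functions and obtains $c_n$ up to a factor $n/(n-1)$. In terms of Brownian motion started next to the boundary, the upper bound counts all the time spent in $\Omega$ before leaving the half-space, including the time after the first exit from $\Omega$.
\item \S 3.3 proves two integral estimates that control this surplus. They are based on Talenti's comparison theorem \cite{talenti}.
\item \S 3.4 completes the proofs of Theorems 1 and 2.
\item \S 3.5 proves Theorem 3 and can be read on its own.
\end{enumerate}

\subsection{An upper bound on $|\nabla u(0)|$.} We begin with some standard reductions (see \cite{beck, lu}). If $\Omega$ is smooth, then $u \in C^2(\overline{\Omega})$, and the subharmonic function $|\nabla u|^2$ is largest on the boundary. If $f \in C(\overline{\Omega})$ is subharmonic and $h$ is the harmonic function with the same boundary values, then Green's formula gives
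$$ \int_{\Omega} f \,dx \leq \int_{\Omega} h \,dx = \int_{\partial \Omega} f \,|\nabla u| \,d\sigma.$$
There is equality for harmonic $f$, whose boundary values can be prescribed. The best constant in $\int_{\Omega} f \leq C \int_{\partial \Omega} f$ for $f \geq 0$ is therefore $C=\|\nabla u\|_{L^{\infty}}$.

A general bounded convex domain is an increasing union of smooth convex domains. Along such a sequence the volumes converge, the surface measures converge weakly, and the torsion functions converge locally uniformly together with their gradients. Both descriptions of $c_n$ thus agree, and it suffices to treat smooth domains.

We say that a bounded, smooth, convex domain is in \textit{standard position} if $0 \in \partial \Omega$ and $\Omega \subset \{x_1 > 0\}$. Any boundary point can be brought to the origin in this way by a rigid motion. We write
$$ q(x) = \frac{x_1}{|x|^n}.$$
This is a multiple of the Poisson kernel of the half-space and is harmonic away from the origin.

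\begin{lemma} Let $\Omega$ be in standard position. Let $F:[0,\infty) \rightarrow \mathbb{R}$ be convex, $C^{1,1}$ and piecewise $C^2$, with $F'(s) \rightarrow 1$ as $s \rightarrow \infty$. If $F(q) \geq 0$ on $\partial \Omega \setminus \{0\}$, then
$$ \frac{n \omega_n}{2} |\nabla u(0)| \leq \int_{\Omega} F(q) \,dx + \int_{\Omega} u \,F''(q) |\nabla q|^2 \,dx.$$
Equality holds if $F(q) = 0$ on $\partial \Omega \setminus \{0\}$.
\end{lemma}
\begin{proof}
We have $\nabla u(0) = G e_1$ with $G = |\nabla u(0)|$. For small $\varepsilon > 0$, the set $\Omega_{\varepsilon} = \Omega \cap \{|x| > \varepsilon\}$ is a Lipschitz domain. The function $F(q)$ is $C^{1,1}$ on its closure and $\Delta F(q) = F''(q)|\nabla q|^2$ almost everywhere. By Green's formula,
\begin{equation} \label{green}
\int_{\Omega_{\varepsilon}} \left( F(q) + u \,F''(q)|\nabla q|^2 \right) dx = \int_{\partial \Omega \cap \{|x| > \varepsilon\}} F(q) |\nabla u| \,d\sigma + J_{\varepsilon},
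\end{equation}
where, with $r = |x|$,
$$ J_{\varepsilon} = \int_{\Omega \cap \{|x| = \varepsilon\}} \left( F(q) \,\partial_r u - u \,\partial_r F(q) \right) d\sigma.$$
Let $S_+ = \{\theta \in \mathbb{S}^{n-1}: \theta_1 > 0\}$. At $x = \varepsilon \theta$ we have $q = \theta_1 \varepsilon^{1-n}$ and $\partial_r q = -(n-1)q/\varepsilon$, so
$$ J_{\varepsilon} = \int_{\{\theta \in S_+ :~ \varepsilon \theta \in \Omega\}} \left( \varepsilon^{n-1} F(q) \,\partial_r u + (n-1) \,\theta_1 F'(q) \frac{u}{\varepsilon} \right) d\theta.$$
Since $F'$ and $\nabla u$ are bounded, the integrand is bounded uniformly in $\varepsilon$. Every $\theta \in S_+$ lies in the domain of integration once $\varepsilon$ is small, and there the integrand converges to $G\theta_1^2 + (n-1) G \theta_1^2$. Thus
$$ \lim_{\varepsilon \rightarrow 0} J_{\varepsilon} = n G \int_{S_+} \theta_1^2 \,d\theta = \frac{n \omega_n}{2} G.$$
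On the left-hand side of \eqref{green}, the function $F(q) = O(|x|^{1-n})$ is integrable over $\Omega$ and the other term is nonnegative, so we may let $\varepsilon \rightarrow 0$. The integral over $\partial \Omega$ is nonnegative under the first assumption and vanishes under the second.
\end{proof}

\subsection{Inequalities from linear functions.} The body $D$ is the set $\{q > 1\}$. It is also the set where the convex function $|x|^n - x_1$ is negative. This function is locally $C^{2,1}$ and its only critical point lies in $D$. Hence $D$ is smooth, convex and in standard position.

In polar coordinates, $D$ is given by $r^{n-1} < \theta_1$. In particular, it lies in half of the unit ball. Its volume $V = V_n$ satisfies
\begin{equation} \label{vol}
V = \frac{1}{n} \int_{S_+} \theta_1^{n/(n-1)} d\theta \leq \frac{\omega_n}{2},
\end{equation}
and the formula in \S 2.1 follows from
$$ \int_{S_+} \theta_1^{a} \,d\theta = \pi^{(n-1)/2} \,\frac{\Gamma((a+1)/2)}{\Gamma((n+a)/2)}.$$
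Since $q$ is homogeneous of degree $1-n$,
\begin{equation} \label{dist}
|\{q > s\}| = V s^{-n/(n-1)} \qquad \mbox{for all}~s>0.
\end{equation}
Integrating over $s > 1$ against $ds$ and against $ds/s$ gives
\begin{equation} \label{ints}
\int_D (q - 1) \,dx = (n-1) V \qquad \mbox{and} \qquad \int_D \log q \,dx = \frac{n-1}{n} V.
\end{equation}

\begin{lemma} We have
$$ L_n \leq c_n \leq \frac{n}{n-1} L_n.$$
Moreover, $\|\nabla u\|_{L^{\infty}} \leq 1$ on every smooth convex domain of volume $V$.
\end{lemma}
\begin{proof}
For $\Omega = D$ and $F(s) = s-1$ there is equality in Lemma 1. By \eqref{ints},
\begin{equation} \label{low}
|\nabla u(0)| = \frac{2}{n \omega_n} (n-1) V = L_n V^{1/n},
\end{equation}
which is the lower bound.

For the upper bound, we may assume by scaling that $|\Omega| = V$. We put $\Omega$ in standard position with the maximum of $|\nabla u|$ at the origin. Among subsets of the half-space with volume $V$, the integral of $q$ is largest on the superlevel set $D$; this is the extremal property behind the solid of greatest attraction. Lemma 1 with $F(s) = s$ now gives
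$$ \|\nabla u\|_{L^{\infty}} \leq \frac{2}{n \omega_n} \int_{\Omega} q \,dx \leq \frac{2}{n \omega_n} \int_{D} q \,dx = \frac{2V}{\omega_n} = \frac{n}{n-1} L_n V^{1/n}.$$
By \eqref{vol}, this is at most 1.
\end{proof}

\subsection{Two Integral Estimates.} We use Talenti's theorem \cite{talenti} in the following form. If $B_R$ is the ball centered at the origin with $|B_R| = |\Omega|$ and $v = (R^2 - |x|^2)/(2n)$ is its torsion function, then
$$ |\{u > s\}| \leq |\{v > s\}| \qquad \mbox{for all}~s>0.$$

\begin{lemma} Let $n \geq 3$ and let $\Omega$ be in standard position with $|\Omega| = V$. Then
$$ n(n-2) \int_{\Omega} \frac{u}{|x|^2} \,dx \leq V \qquad \mbox{and} \qquad \int_{\Omega \cap D} \frac{u}{x_1^2} \,dx \leq 32 \frac{\log^2 n}{n} V.$$
\end{lemma}
\begin{proof}
The weight $|x|^{-2}$ is radially decreasing. Talenti's theorem and the Hardy--Littlewood rearrangement inequality therefore give
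$$ \int_{\Omega} \frac{u}{|x|^2} \,dx \leq \int_{B_R} \frac{R^2 - |x|^2}{2n |x|^2} \,dx = \frac{V}{2n} \left( \frac{n}{n-2} - 1 \right) = \frac{V}{n(n-2)}.$$
This is the first estimate.

For the second one, we need to bound the slices of $D$. H\"older's inequality, \eqref{vol} and $|S_+| = n\omega_n/2 \leq n \omega_{n-1}$ show that
$$ \omega_{n-1} = \int_{S_+} \theta_1 \,d\theta \leq (nV)^{1 - 1/n} (n \omega_{n-1})^{1/n}.$$
Thus $\omega_{n-1} \leq n^{1/(n-1)} \cdot nV \leq 2nV$. The slice $D \cap \{x_1 = t\}$ is empty unless $0<t<1$, in which case it is a ball of radius at most $t^{1/n}$. Its $(n-1)$-dimensional volume $A(t)$ satisfies
\begin{equation} \label{slice}
A(t) \leq 2nV \,t^{1 - 1/n}.
\end{equation}
We also note that $n^{2/n} \leq e^{2/e} < 2.1$. We split the integral at $x_1 = n^{-2}$.

Near the hyperplane, Lemma 2 gives $u(x) \leq \operatorname{dist}(x, \partial \Omega) \leq x_1$. By \eqref{slice},
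$$ \int_{\Omega \cap D \cap \{x_1 \leq n^{-2}\}} \frac{u}{x_1^2} \,dx \leq 2nV \int_0^{n^{-2}} t^{-1/n} \,dt = \frac{2V}{n} \cdot \frac{n}{n-1} \cdot n^{2/n} \leq 6.3 \frac{V}{n}.$$

On $\{x_1 > n^{-2}\}$ we write $u \leq s_0 + (u - s_0)_+$ with $s_0 = 3 n^{-2} \log n$. The constant $s_0$ contributes at most
$$ s_0 \int_{n^{-2}}^1 \frac{A(t)}{t^2} \,dt \leq s_0 \cdot 2nV \cdot 2.1 \int_{n^{-2}}^1 \frac{dt}{t} = 25.2 \frac{\log^2 n}{n} V.$$
For the remaining term, \eqref{vol} implies $R \leq 1$, so Talenti's theorem yields
$$ |\{u > s\}| \leq V \left( 1 - \frac{2ns}{R^2} \right)_+^{n/2} \leq V e^{-n^2 s}.$$
Since $x_1^{-2} \leq n^4$ in this region, the contribution of $(u-s_0)_+$ is at most
$$ n^4 \int_{s_0}^{\infty} V e^{-n^2 s} \,ds = \frac{V}{n}.$$
The three contributions add up to $(25.2 \log^2 n + 7.3)V/n$. The claim follows because $\log^2 n > 1.2$ for $n \geq 3$.
\end{proof}

\subsection{Completing the Proof.} For $n=2$, the inequalities in Theorem 1 are those of Lemma 2. Let $n \geq 3$ and let $\Omega$ be in standard position with $|\Omega| = V$, so that $D^* = D$ and $|D \setminus \Omega| = \eta V$. We apply Lemma 1 with
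$$ F(s) = \begin{cases} s - 1 - \log s \qquad &\mbox{if}~s \geq 1\\ 0 &\mbox{if}~0 \leq s \leq 1. \end{cases}$$
This function is nonnegative and satisfies all the assumptions. Both integrands vanish outside $\overline{D}$, while in $D$
$$ F''(q) |\nabla q|^2 = |\nabla \log q|^2 = \left| \frac{e_1}{x_1} - \frac{n x}{|x|^2} \right|^2 = \frac{1}{x_1^2} + \frac{n(n-2)}{|x|^2}.$$
By \eqref{ints}, we have $\int_D F(q) \,dx = (n - 2 + 1/n)V$. Together with Lemma 3, this gives
\begin{equation} \label{main}
\frac{n \omega_n}{2} |\nabla u(0)| \leq \left( n - 1 + \frac{1 + 32 \log^2 n}{n} \right) V - \int_{D \setminus \Omega} F(q) \,dx.
\end{equation}

It remains to bound the last integral from below. On $D$ we have $F(q) \geq (\log q)^2/2$, and \eqref{dist} shows that, for $y > 0$,
$$ |\{x \in D: \log q \leq y\}| = V\left(1 - e^{-ny/(n-1)}\right) \leq \frac{3}{2} V y.$$
The increasing rearrangement of $\log q$ on $D$ is therefore at least $2m/(3V)$ at the point $m \in (0,V)$, and
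$$ \int_{D \setminus \Omega} F(q) \,dx \geq \int_0^{\eta V} \frac{1}{2} \left( \frac{2m}{3V} \right)^2 dm = \frac{2}{27} \eta^3 V.$$
We divide \eqref{main} by $(n-1)V$ and use the second identity in \eqref{low} to obtain
$$ \frac{|\nabla u(0)|}{L_n V^{1/n}} \leq 1 + \frac{33 \log^2 n}{n(n-1)} - \frac{2 \eta^3}{27(n-1)} \leq 1 + 50 \frac{\log^2 n}{n^2} - \frac{\eta^3}{14 n}.$$
By scaling, this is Theorem 2. Dropping the last term and recalling Lemma 2 proves the inequalities in Theorem 1.

Finally, we expand $L_n$. With $\delta = 1/(2n-2)$,
$$ \frac{V_n}{\omega_n} = \frac{\Gamma(1+\delta)}{n \sqrt{\pi}} \cdot \frac{\Gamma\left(\frac{n}{2} + 1\right)}{\Gamma\left(\frac{n+1}{2} + \delta\right)}.$$
Stirling's formula and $\log \Gamma(1+\delta) = -\gamma \delta + O(\delta^2)$ give
\begin{align*}
\log \frac{V_n}{\omega_n} &= -\frac{1}{2} \log(2\pi n) + \frac{1}{4n} - \frac{\gamma + \log(n/2)}{2n} + O\left( \frac{\log n}{n^2} \right),\\
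\log \omega_n &= \frac{n}{2} \log \frac{2\pi e}{n} - \frac{1}{2} \log(\pi n) + O\left(\frac{1}{n}\right).
\end{align*}
Therefore
\begin{align*}
\log L_n &= \log 2 + \log\left(1 - \frac{1}{n}\right) + \left(1 - \frac{1}{n}\right) \log \frac{V_n}{\omega_n} - \frac{\log \omega_n}{n} \\
&= -\log(\pi \sqrt{e}) + \frac{\log(4\pi^2 n) - \gamma - 3/2}{2n} + O\left( \frac{\log n}{n^2} \right).
\end{align*}
Exponentiating completes the proof of Theorem 1. \qed

\subsection{Mean Convex Domains.} We follow the strategy of Lu \& Steinerberger \cite{lu}: the survival probability of Brownian motion is controlled by the boundary for short times and by the volume for long times. The sharp constant comes from switching just after the mean exit time of the ball, around which that exit time concentrates.

Let $X_t$ be Brownian motion with generator $\Delta$, let $\tau$ be its exit time from $\Omega$ and let $d(x) = \operatorname{dist}(x, \partial \Omega)$. Then $w(t,x) = \mathbb{P}_x(\tau > t)$ solves the Dirichlet heat equation with initial datum 1, and $u(x) = \int_0^{\infty} w(t,x) \,dt$. We use two known facts.
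\begin{enumerate}
\item If $\partial \Omega$ is $C^2$ with nonnegative mean curvature, then $\Delta d \leq 0$ in $\Omega$ in the sense of distributions (see \cite{lewis}).
\item If $|B_R| = |\Omega|$ and $\tau^*$ is the exit time from $B_R$ when starting at its center, then $\mathbb{P}_y(\tau > t) \leq \mathbb{P}(\tau^* > t)$ for all $y \in \Omega$ and $t > 0$ (see \cite{aizenman}).
\end{enumerate}

By the first fact and $|\nabla d| = 1$ almost everywhere, $\overline{w} = \operatorname{erf}(d/\sqrt{4t})$ is a weak supersolution of the heat equation. Both $w$ and $\overline{w}$ vanish on $\partial \Omega$ and converge to 1 in $L^2(\Omega)$ as $t \rightarrow 0$. Testing with $(w - \overline{w})_+$ shows that $\|(w - \overline{w})_+\|_{L^2}$ is nonincreasing in $t$, hence zero. Thus
\begin{equation} \label{surv}
\mathbb{P}_x(\tau > t) \leq \operatorname{erf}\left( \frac{d(x)}{\sqrt{4t}} \right) \leq \frac{d(x)}{\sqrt{\pi t}}.
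\end{equation}

The first two moments of the exit time from $B_R$ solve $-\Delta m_1 = 1$ and $-\Delta m_2 = 2m_1$ with zero boundary values. Evaluating the radial solutions at the center gives
$$ \mathbb{E}\, \tau^* = t_0 := \frac{R^2}{2n} \qquad \mbox{and} \qquad \operatorname{Var}(\tau^*) = \frac{2 t_0^2}{n+2}.$$
The second fact then implies, for all $y \in \Omega$,
$$ \mathbb{E}_y (\tau - t_0)_+ \leq \mathbb{E} (\tau^* - t_0)_+ = \frac{1}{2} \,\mathbb{E} |\tau^* - t_0| \leq \frac{t_0}{\sqrt{2n}}.$$
Let $s = n^{-1/3} t_0$. The Markov property at time $s$ and \eqref{surv} give
\begin{align*}
u(x) &= \int_0^{t_0 + s} \mathbb{P}_x(\tau > t) \,dt + \mathbb{E}_x \left[ 1_{\{\tau > s\}} \,\mathbb{E}_{X_s} (\tau - t_0)_+ \right] \\
&\leq 2 d(x) \sqrt{\frac{t_0 + s}{\pi}} + \frac{d(x)}{\sqrt{\pi s}} \cdot \frac{t_0}{\sqrt{2n}} \\
&\leq 2 d(x) \sqrt{\frac{t_0}{\pi}} \left( 1 + \frac{n^{-1/3}}{2} + \frac{n^{-1/3}}{2\sqrt{2}} \right).
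\end{align*}
The gradient is largest on the boundary, where it is the limit of $u/d$ along the normal. Since $R = (|\Omega|/\omega_n)^{1/n}$, this proves the inequality in Theorem 3. The constant converges to $1/(\pi \sqrt{e})$ because $\omega_n^{1/n} \sqrt{n} \rightarrow \sqrt{2\pi e}$, and the domain $D$ provides the matching lower bound. \qed

\subsection{A Closing Remark.} The proof of Theorem 1 does not lose anything in Lemma 1 when $\Omega = D$, since $F(q)$ then vanishes on the boundary. The entire error comes from Lemma 3, where the two parts of $|\nabla \log q|^2$ are estimated separately and the first estimate treats $\Omega$ as if it were a ball. A joint estimate might remove the factor $\log^2 n$. We do not know whether $c_n/L_n = 1 + O(n^{-2})$.

\end{document}
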